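\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Norms of generalized derivations]{Norms of generalized derivations on arbitrary semifinite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L57; 46L10; 46L52; 47B47}
\keywords{generalized derivation; symmetric space; center-valued trace; unitary orbit}

\begin{abstract}
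Huang, Pliev, Sukochev and Xu computed the norm of $x\mapsto ax-xb$, as a map from an infinite semifinite factor into a symmetrically normed space, for self-adjoint $\tau$-compact $a$ and $b$. We give an exact formula for every semifinite von Neumann algebra, every symmetrically normed function space and all self-adjoint $\tau$-measurable $a,b$. No formula of the same form exists for normal operators. For these we determine the norm from the spectral distributions up to the optimal factor $\sqrt2$, for all symmetric norms on type II factors and for Ky Fan, Orlicz and Marcinkiewicz norms on compact operators.
\end{abstract}
\maketitle

\section{Introduction}

Two operators $a,b$ on a Hilbert space $\cH$ define the generalized derivation
$$\delta_{a,b}(x)=ax-xb .$$
Stampfli \cite{Stam} showed that its norm on $B(\cH)$ is $\min_{c\in\mathbb C}(\norm{a-c}+\norm{b-c})$. For operator-norm formulas on $W^*$- and $AW^*$-algebras, see \cite{Zsido} and the references there. Inner derivations with values in the predual are treated in \cite{BHS,BBS}.

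Fialkow and Loebl \cite[p.~577]{FL} asked for the norm of $\delta_{a,b}$ as a map from $B(\cH)$ into a norm ideal. Huang, Pliev, Sukochev and Xu \cite{HPSX} studied this question for a von Neumann algebra $\cM$ with a faithful normal semifinite trace $\tau$ and a symmetrically normed function space $E$. Assuming that $E\subset S_0(0,\infty)$, that $a,b\in E(\cM,\tau)$ are self-adjoint, and that $\cM$ is an infinite factor, they proved
\begin{equation}\label{old}
\norm{\delta_{a,b}}_{\cM\to E(\cM,\tau)}=\norm{(\mu(a_+)+\mu(b_-))\oplus(\mu(b_+)+\mu(a_-))}_E .
\end{equation}
For properly infinite algebras with a center they treated positive $a,b$, for which the norm is $\norm{a\oplus b}_E$ \cite[Theorems 1.2 and 1.3]{HPSX}.

Our first theorem removes all the restrictions on $\cM$ and $E$, together with the assumption $a,b\in E(\cM,\tau)$. Formula \eqref{old} is then false (Remark \ref{center}), and singular value functions must be replaced by center-valued spectral scales. Write the center of $\cM$ as $L_\infty(\Omega,\nu)$ and $\tau=\int_\Omega T(\cdot)\,d\nu$, where $T$ is an extended center-valued trace. For a self-adjoint $\tau$-measurable $a$ with spectral measure $e^a$, put
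$$\lambda_a(\omega,t)=\sup\{s\in\mathbb Q:\ T(e^a(s,\infty))(\omega)>t\},\qquad \omega\in\Omega,\ t>0,$$
with $\sup\emptyset=-\infty$. Define
\begin{equation}\label{D}
D_{a,b}=\mu\big((\lambda_a+\lambda_{-b})_+\oplus(\lambda_b+\lambda_{-a})_+\big),
\end{equation}
the decreasing rearrangement of a function on two copies of $\Omega\times(0,\infty)$.

\begin{theorem}\label{main}
Let $\cM$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, let $E$ be a symmetrically normed function space on $(0,\infty)$, and let $a,b\in S(\cM,\tau)$ be self-adjoint. Then $\delta_{a,b}(\cM)\subset E(\cM,\tau)$ if and only if $D_{a,b}\in E$, and in this case
$$\norm{\delta_{a,b}}_{\cM\to E(\cM,\tau)}=\norm{D_{a,b}}_E .$$
\end{theorem}

The space $E$ need not be complete, separable or strongly symmetric, and $\cM$ need not be $\sigma$-finite. If $\cM$ is properly infinite and $a$ is $\tau$-compact, then $T(e^a(s,\infty))=\infty$ for $s<0$, so $\lambda_a=\lambda_{a_+}$. Thus for $\tau$-compact $a,b$ in such an algebra the norm is
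$$\norm{(\lambda_{a_+}+\lambda_{b_-})\oplus(\lambda_{b_+}+\lambda_{a_-})}_E ,$$
which contains both results of \cite{HPSX} quoted above. For matrices, \eqref{D} pairs the eigenvalues of $a$ and $b$ in opposite orders, and the theorem is classical \cite{Bhatia}. The maximal $L_p$-distance between unitary orbits of self-adjoint operators in semifinite factors was computed by Hiai and Nakamura \cite{HN}. Related upper bounds in $B(\cH)$ appear in \cite{MSZ}.

Taking real and imaginary parts gives a statement about arbitrary operators.

\begin{cor}\label{general}
Let $a,b\in S(\cM,\tau)$, $D_1=D_{\re a,\re b}$ and $D_2=D_{\im a,\im b}$. Then $\delta_{a,b}(\cM)\subset E(\cM,\tau)$ if and only if $D_1,D_2\in E$, and in this case
$$\max\{\norm{D_1}_E,\norm{D_2}_E\}\le\norm{\delta_{a,b}}_{\cM\to E(\cM,\tau)}\le\norm{D_1}_E+\norm{D_2}_E .$$
\end{cor}

Self-adjointness cannot be removed from Theorem \ref{main}: already for normal operators of rank one, there may be no single function that gives the norm for all $E$ (Remark \ref{nofunction}). Our second theorem is a sharp substitute. For normal $a,b$, let $\Pi(a,b)$ be the set of positive Borel measures $\pi$ on $\mathbb C^2$ with
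$$\pi(A\times\mathbb C)\le\tau(e^a(A)),\qquad \pi(\mathbb C\times A)\le\tau(e^b(A))$$
for all Borel sets $A$. Let $f_\pi$ be the decreasing rearrangement of $(z,w)\mapsto|z-w|$ with respect to $\pi$, and put
$$\Delta_E(a,b)=\sup_{\pi\in\Pi(a,b)}\norm{f_\pi}_E .$$
Let $\Delta^{\mathbb Z}_E(a,b)$ be the same supremum over measures with values in $\mathbb Z_+\cup\{\infty\}$. For compact operators these measures are the partial matchings of the eigenvalues of $a$ with those of $b$. Finally, for $k\in\mathbb N$ and a nonzero convex $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$, set
\begin{equation}\label{Phik}
\norm f_{\Phi,k}=\inf\Big\{r>0:\ \int_0^k\Phi(\mu(t;f)/r)\,dt\le1\Big\}.
\end{equation}
The Ky Fan, Orlicz (Luxemburg) and Marcinkiewicz norms on ideals of $B(\cH)$ are suprema of such norms.

\begin{theorem}\label{normal}
Let $E$ be a symmetrically normed function space on $(0,\infty)$ and let $a,b\in E(\cM,\tau)$ be normal.
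\begin{enumerate}
\item If $\cM$ is a factor of type $\mathrm{II}_1$ or $\mathrm{II}_\infty$, then
$$\Delta_E(a,b)\le\norm{\delta_{a,b}}_{\cM\to E(\cM,\tau)}\le\sqrt2\,\Delta_E(a,b).$$
\item If $\cM=B(\cH)$ with its standard trace, then
$$\Delta_E^{\mathbb Z}(a,b)\le\norm{\delta_{a,b}}_{\cM\to E(\cM,\tau)}\le\sqrt2\,\Delta_E(a,b).$$
If, moreover, $a,b$ are compact and $\norm\cdot_E$ is a supremum of norms \eqref{Phik}, then $\Delta_E(a,b)=\Delta_E^{\mathbb Z}(a,b)$.
\end{enumerate}
In each of these factors other than $\mathbb C$, the constants $1$ and $\sqrt2$ are optimal among constants independent of $E$.
\end{theorem}

For matrices and the operator norm, the constant $\sqrt2$ is due to Omladi\v c and \v Semrl \cite{OS}; see also \cite{AB}.

As in \cite{HPSX}, the upper bound in Theorem \ref{main} uses the uniform submajorization of Kalton and Sukochev \cite{KS}. Both lower bounds come from a gluing lemma (Lemma \ref{glue}), valid for arbitrary $a,b$, by which it suffices to control $\mu(t;\delta_{a,b}(x))$ at finitely many points $t$ at a time. This reduces the problem to operators with finite spectrum, although these need not be dense in $E(\cM,\tau)$. The upper bound in Theorem \ref{normal} applies a geometric result from \cite{HPSS} separately to each spectral layer of $|a-b|$.

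\section{Preliminaries}

\subsection{$\tau$-measurable operators}
We refer to \cite{DPS,LSZ} for the $*$-algebra $S(\cM,\tau)$ of $\tau$-measurable operators. The left and right supports of $x$ are $l(x)$ and $r(x)$, written $s(x)$ when $x=x^*$. Put
$$d(c;x)=\tau(e^{|x|}(c,\infty)),\qquad \mu(t;x)=\inf\{c\ge0: d(c;x)\le t\},\qquad \rk x=d(0;x).$$
The same notation is used for functions. The function $d(\cdot;x)$ is right-continuous, and $\mu(t;x)>c$ if and only if $d(c;x)>t$. Moreover,
$$d(c+c';x+y)\le d(c;x)+d(c';y),\qquad \mu(t+\rk y;x+y)\le\mu(t;x),$$
and $\rk(xy)\le\min\{\rk x,\rk y\}$. Projections satisfy $\tau(p-p\wedge(\one-q))\le\tau(q)$. An operator $x$ is $\tau$-compact if $\mu(t;x)\to0$ as $t\to\infty$, and $S_0(0,\infty)$ is the corresponding space of functions.

\subsection{Symmetric spaces}
A normed space $E$ of measurable functions on $(0,\infty)$ is symmetrically normed if $f\in E$ and $\mu(g)\le\mu(f)$ imply $g\in E$ and $\norm g_E\le\norm f_E$. The space $E(\cM,\tau)=\{x:\mu(x)\in E\}$ is normed by $\norm x_E=\norm{\mu(x)}_E$ \cite{KS}.

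We write $g\vartriangleleft f$ if there is $L\in\mathbb N$ such that $\int_{Lt_1}^{t_2}\mu(g)\le\int_{t_1}^{t_2}\mu(f)$ whenever $0\le Lt_1\le t_2$. By \cite{KS} (see \cite[Corollary 3.4.3]{LSZ}),
\begin{equation}\label{KS}
f\in E,\ g\vartriangleleft f\quad\Longrightarrow\quad g\in E,\ \norm g_E\le\norm f_E .
\end{equation}
The dilations $(\sigma_\theta f)(t)=f(t/\theta)$, $\theta>0$, preserve $E$. For $\theta\le1$, a change of variables gives $\theta f\vartriangleleft\sigma_\theta f$, so that
\begin{equation}\label{dil}
\theta\norm f_E\le\norm{\sigma_\theta f}_E .
\end{equation}

Every element of the open unit ball of $\cM$ is a mean of finitely many unitaries \cite{KP}. Hence $\delta_{a,b}(\cM)\subset E(\cM,\tau)$ if and only if $a-ubu^*\in E(\cM,\tau)$ for all unitaries $u\in\cM$, and
\begin{equation}\label{RD}
\norm{\delta_{a,b}}_{\cM\to E(\cM,\tau)}=\sup_u\norm{a-ubu^*}_E .
\end{equation}

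\subsection{Center-valued spectral scales}
We take $(\Omega,\nu)$ to be a disjoint union of finite measure spaces, so that Fubini's theorem applies piece by piece. The faithful normal semifinite extended center-valued trace $T$ maps $\cM_+$ to measurable functions $\Omega\to[0,\infty]$. Let $\Omega_{\rm I}$ correspond to the type I part of $\cM$. We normalize $T$ so that an abelian projection with central support $\chi_{\Omega_{\rm I}}$ has trace $\chi_{\Omega_{\rm I}}$. We use the following facts of dimension theory for projections $p,q$ (see \cite[Section V.2]{Tak} and \cite[Section 8.4]{KR}).
\begin{itemize}
\item[(T1)] On $\Omega_{\rm I}$, $T(p)$ has values in $\mathbb Z_+\cup\{\infty\}$. Every bounded measurable $m$ with $0\le m\le T(p)$ which is integer-valued on $\Omega_{\rm I}$ equals $T(p')$ for a projection $p'\le p$.
\item[(T2)] If $T(p)=T(q)<\infty$ almost everywhere, then $p\sim q$.
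\end{itemize}

Let $a,b\in S(\cM,\tau)$ be self-adjoint. The function $\lambda_a$ is non-increasing in $t$, and $\lambda_a<\infty$ almost everywhere by $\tau$-measurability. By normality of $T$, for each real $s$ and almost every $\omega$,
\begin{equation}\label{scale}
\lambda_a(\omega,t)>s\iff t<T(e^a(s,\infty))(\omega).
\end{equation}
Put $F_{a,b}=(\lambda_a+\lambda_{-b})_+$ and, for $c\ge0$,
$$n_{a,b}(c)=\sup_{s\in\mathbb Q}\min\{T(e^a(s+c,\infty)),\,T(e^b(-\infty,s))\}.$$
We have $F_{a,b}>c$ exactly when $\lambda_a>s+c$ and $\lambda_{-b}>-s$ for some rational $s$. Therefore
\begin{gather}
F_{a,b}(\omega,t)>c\iff t<n_{a,b}(c)(\omega),\label{level}\\
d(c;D_{a,b})=\int_\Omega\big(n_{a,b}(c)+n_{b,a}(c)\big)\,d\nu.\label{dist}
\end{gather}
In particular, $D_{a,b}$ does not depend on the normalization of $T$, and $D_{a,ubu^*}=D_{a,b}$ for every unitary $u\in\cM$.

\section{Upper estimate for self-adjoint operators}

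Ordinary submajorization does not control a general symmetric norm. To obtain uniform submajorization, we prove a version of Ky Fan's inequality in which the large values have been removed.

\begin{lemma}\label{KyFan}
Let $a,b\in S(\cM,\tau)$ be self-adjoint, let $\eta>0$, and let $R\ge0$ be such that $n=n_{a,b}(R)$ is integrable. There is a projection $g$ with $\tau(g)\le2\int n\,d\nu+\eta$ such that $(a-b)(\one-g)$ is bounded and
$$\tau(e(a-b-c)e)\le\int_{\Omega\times(0,\infty)}(\min\{F_{a,b},R\}-c)_+$$
for all $c\ge0$ and all projections $e\le\one-g$ of finite trace.
\end{lemma}

\begin{proof}
Let
$$p_a=\bigvee_{s\in\mathbb R}e^a(s,\infty)\,\chi_{\{T(e^a(s,\infty))\le n\}},$$
and define $p_{-b}$ in the same way. The spectral projections are nested, so a finite join of the terms agrees with one of them on each cell of a finite partition of $\Omega$. By normality, $T(p_a)\le n$, and likewise $T(p_{-b})\le n$. Choose $K>0$ with $d(K;a)+d(K;b)\le\eta$ and set
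$$g=p_a\vee p_{-b}\vee e^{|a|}(K,\infty)\vee e^{|b|}(K,\infty).$$

Let $e\le\one-g$ have finite trace. The set $X=\{(\omega,t):0<t<T(e)(\omega)\}$ has measure $\tau(e)$. The function $T(e\,e^a(s,\infty)\,e)$ vanishes where $T(e^a(s,\infty))\le n$, and elsewhere it is at most $\min\{T(e),T(e^a(s,\infty))\}$. Write $t'=\max\{t,n(\omega)\}$. By \eqref{scale},
$$\tau(e\,e^a(s,\infty))\le\operatorname{meas}\{(\omega,t)\in X:\lambda_a(\omega,t')>s\}.$$
Let $\kappa(s)=\max\{-K,\min\{s,K\}\}$. Integrating over $s\in[-K,K]$ and subtracting $K\tau(e)$, we obtain
$$\tau(eae)=\tau(e\kappa(a))\le\int_X\kappa(\lambda_a(\omega,t')).$$
The same holds for $-b$. Since $\kappa$ is odd, non-decreasing and $1$-Lipschitz, $\kappa(s)+\kappa(s')\le(s+s')_+$ for $s,s'\in[-\infty,\infty)$. Hence
$$\tau(e(a-b)e)\le\int_XF_{a,b}(\omega,t')\le\int_X\min\{F_{a,b},R\},$$
where the last step uses monotonicity in $t$ and \eqref{level}. Subtracting $c\tau(e)=\int_Xc$ completes the proof.
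\end{proof}

\begin{theorem}\label{upper}
If $a,b\in S(\cM,\tau)$ are self-adjoint and $D=D_{a,b}\in E$, then $\delta_{a,b}$ maps $\cM$ into $E(\cM,\tau)$ with norm at most $\norm D_E$.
\end{theorem}

\begin{proof}
By \eqref{RD} and the unitary invariance of $D$, it suffices to estimate $h=a-b$. Fix $r>0$ and let $R=D(r)$, so that $d(R;D)\le r$. Apply Lemma \ref{KyFan} with $\eta=r/4$ to $(a,b)$ and to $(b,a)$. By \eqref{dist}, the resulting projections satisfy $\tau(g_+)+\tau(g_-)\le5r/2$. Put
$$e_\pm=s(h_\pm)\wedge(\one-g_\pm),\qquad e=e_++e_-,\qquad y_\pm=\pm e_\pm he_\pm\ge0 .$$
Then $y=e|h|e$ is the orthogonal sum of $y_+$ and $y_-$. Since $\tau(s(h)-e)\le5r/2$, the operator
$$|h|-y=(s(h)-e)|h|+e|h|(s(h)-e)$$
has rank at most $5r$.

Apply the inequality of Lemma \ref{KyFan} to projections of finite trace increasing to $e^{y_\pm}(c,\infty)\le e_\pm$, and add the two results. This gives
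$$\tau((y-c)_+)\le\int_0^\infty(\min\{D,R\}-c)_+,\qquad c\ge0 .$$
For $t\ge5r$, $c=D(t)$ and any integer $N\ge2$, it follows that
\begin{align*}
\int_{5r}^t\mu(h)\le\int_0^t\mu(y)&\le ct+\tau((y-c)_+)\\
&\le rD(r)+\int_r^tD\le\frac N{N-1}\int_{r/N}^tD .
\end{align*}
As $r$ is arbitrary, $\frac{N-1}N\mu(h)\vartriangleleft D$ with $L=5N$. Now use \eqref{KS} and let $N\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with arbitrary $a,b\in S(\cM,\tau)$, and write $\delta=\delta_{a,b}$.

\begin{definition}
A non-increasing function $f:(0,\infty)\to[0,\infty]$ is \emph{attainable} if, for any finitely many pairs $(t_i,c_i)$ with $0<c_i<f(t_i)$, there is a contraction $x\in\cM$ such that $d(c_i;\delta(x))>t_i$ for all $i$.
\end{definition}

Every contraction $x$ satisfies
$$d(c;\delta(x))\le\psi(c):=d(c/2;a)+d(c/2;b),$$
and $\psi(c)\to0$ as $c\to\infty$. In particular, attainable functions are finite.

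\begin{lemma}\label{glue}
If $\delta(\cM)\subset E(\cM,\tau)$ and $f$ is attainable, then $f\in E$ and $\norm f_E\le\norm\delta_{\cM\to E(\cM,\tau)}$.
\end{lemma}

\begin{proof}
Assume $f\ne0$. Fix $0<\theta<1$ and an integer $N\ge2$, and put $g(t)=\theta f(t/\theta)$.

{\bf Step 1.} For $0<r<R$ there are a contraction $x$ and a projection $e$ of finite trace such that
\begin{equation}\label{window}
\mu(t;\delta(x)e)\ge g(t)\quad(r<t\le R),\qquad \tau(e)\le\psi(g(R)).
\end{equation}
Indeed, let the $t_i$ be the integer powers of $\theta$ in $[r,R/\theta]$ at which $f$ is positive. Let $c_i=\theta f(t_i)\ge g(R)$, and take $x$ from the definition. Choose a subprojection of $e^{|\delta(x)|}(c_i,\infty)$ of finite trace greater than $t_i$, and let $e$ be the join of these subprojections. Then $\mu(t_i;\delta(x)e)\ge c_i$ and $e\le e^{|\delta(x)|}(g(R),\infty)$. Each interval $[t,t/\theta)$ contains a power of $\theta$, so \eqref{window} follows.

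If $f$ is bounded, $r=0$ is also allowed. For this, choose $r'\in(0,R)$ with $f(r')>\theta f(0+)$, and add the pair $(r',\theta f(0+))$ to those used for $(r',R]$.

{\bf Step 2.} We choose a non-decreasing sequence $(R_k)_{k\in\mathbb Z}$ with limits $0$ and $\infty$, and pairs $(x_k,e_k)$ as in Step 1 for the intervals $(R_{k-N},R_k]$, such that
\begin{equation}\label{sparse}
8\sum_{j<k}\tau(e_j)\le(1-\theta)R_k,\qquad k\in\mathbb Z.
\end{equation}
If $f$ is bounded, put $R_k=0$ and $x_k=e_k=0$ for $k\le0$. If $f$ is unbounded, then $\psi(g(R))\to0$ as $R\to0$. In this case put $R_0=1$ and choose successively $0<R_{k-1}\le R_k/2$, for $k\le0$, with
$$\psi(g(R_{k-1}))\le2^{k-4}(1-\theta)R_k .$$
Step 1 then supplies $(x_k,e_k)$ for $k\le0$, and \eqref{sparse} holds for these $k$. In both cases, for $k=1,2,\dots$ choose first $R_k\ge R_{k-1}+1$ satisfying \eqref{sparse}, and then $(x_k,e_k)$.

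{\bf Step 3.} Let $q_k=e_k\vee l(be_k)$. For every $y\in\cM$ and every projection $q\ge q_k$,
\begin{equation}\label{local}
\delta(y)e_k=\delta(yq)e_k .
\end{equation}
We may therefore assume $x_k=x_kq_k$. Both $q_k$ and $p_k=l(x_k)$ then have trace at most $2\tau(e_k)$. Put
$$P_k=\bigvee_{i\ge0}p_{k-iN},\qquad Q_k=\bigvee_{i\ge0}q_{k-iN}.$$
For each residue class $C$ modulo $N$, define
$$y_C=\sum_{k\in C}(P_k-P_{k-N})\,x_k\,(Q_k-Q_{k-N}).$$
The summands have orthogonal left supports and orthogonal right supports, so the series converges strongly to a contraction. For $k\in C$,
$$y_CQ_k-x_k=\big(y_C-(\one-P_{k-N})x_k\big)Q_{k-N}-P_{k-N}x_k$$
has rank at most $4\sum_{j\le k-N}\tau(e_j)$. The map $\delta$ at most doubles ranks. By \eqref{local} and \eqref{sparse},
$$\rk\big(\delta(y_C)e_k-\delta(x_k)e_k\big)\le(1-\theta)R_{k-N+1}.$$
Consequently
$$\mu(\theta t;\delta(y_C))\ge\mu(t;\delta(x_k)e_k)\ge g(t),\qquad R_{k-N+1}<t\le R_k,\quad k\in C.$$

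Every $t>0$ lies in some $(R_{i-1},R_i]$, and hence in $(R_{k-N+1},R_k]$ for $k=i,\dots,i+N-2$. These indices belong to $N-1$ different classes. Thus
$$\sum_C\mu(\delta(y_C))\ge(N-1)\,\theta\,\sigma_{\theta^2}f .$$
It follows that $f\in E$ and, by \eqref{dil}, that $(N-1)\theta^3\norm f_E\le N\norm\delta_{\cM\to E(\cM,\tau)}$. Let $N\to\infty$ and $\theta\to1$.
\end{proof}

Now let $a,b$ be normal and let $\eta>0$ be rational. Choose $K$ with $d(K;a)\le\eta$ and $d(K;b)\le\eta$. Choose a Borel function $\varphi:\mathbb C\to\mathbb C$ with finitely many values, real on $\mathbb R$, such that $|\varphi(z)-z|\le\eta$ for $|z|\le K$. Write the spectral decompositions as
\begin{equation}\label{discrete}
a'=\varphi(a)=\sum_i\alpha_ip_i,\qquad b'=\varphi(b)=\sum_j\beta_jq_j .
\end{equation}

\begin{lemma}\label{realize}
Let $m_{ij}:\Omega\to[0,\infty]$ be measurable, with values in $\mathbb Z_+\cup\{\infty\}$ on $\Omega_{\rm I}$. Suppose that $\sum_jm_{ij}\le T(p_i)$ and $\sum_im_{ij}\le T(q_j)$. Then there are contractions $x_n\in\cM$ such that, for all $c\ge0$,
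$$\liminf_nd(c;\delta(x_n))\ge\sum_{|\alpha_i-\beta_j|>c+2\eta}\int m_{ij}\,d\nu-2\eta .$$
\end{lemma}

\begin{proof}
Fix $n\in\mathbb N$. Repeated use of (T1) gives mutually orthogonal projections $p_{ij}\le p_i$ and mutually orthogonal projections $q_{ij}\le q_j$ with $T(p_{ij})=T(q_{ij})=\min\{m_{ij},n\}$. By (T2) there are partial isometries $v_{ij}$ from $q_{ij}$ onto $p_{ij}$. The partial isometry $x_n=\sum v_{ij}$ satisfies
$$|\delta_{a',b'}(x_n)|=\sum_{i,j}|\alpha_i-\beta_j|\,q_{ij}.$$
Since $d(\eta;a-a')\le\eta$ and $d(\eta;b-b')\le\eta$, we have
$$d(c+2\eta;\delta_{a',b'}(x_n))\le d(c;\delta(x_n))+2\eta.$$
The claim follows by monotone convergence.
\end{proof}

\begin{lemma}\label{attain}
If $a,b\in S(\cM,\tau)$ are self-adjoint, then $D_{a,b}$ is attainable.
\end{lemma}

\begin{proof}
Take $a',b'$ as in \eqref{discrete}, and suppress the variable $\omega$. Define
$$m_{ij}=\begin{cases}
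|\{t:\lambda_{a'}(t)=\alpha_i,\ \lambda_{-b'}(t)=-\beta_j\}|,&\alpha_i>\beta_j,\\
|\{t:\lambda_{-a'}(t)=-\alpha_i,\ \lambda_{b'}(t)=\beta_j\}|,&\alpha_i<\beta_j,
\end{cases}$$
and $m_{ij}=0$ if $\alpha_i=\beta_j$. By \eqref{scale}, these sets are intervals whose endpoints are values of $T$ on projections. So $m_{ij}$ is measurable, and is an integer or $\infty$ on $\Omega_{\rm I}$. By construction,
$$\sum_{|\alpha_i-\beta_j|>c}\int m_{ij}\,d\nu=d(c;D_{a',b'}).$$

We check that $\sum_jm_{ij}\le T(p_i)$; the other constraint is symmetric. The sum is $|I|+|J|$, where
$$I=\{\lambda_{a'}=\alpha_i,\ F_{a',b'}>0\},\qquad J=\{\lambda_{-a'}=-\alpha_i,\ F_{b',a'}>0\}.$$
Each of the two sets has length at most $T(p_i)$, so we may assume that both are nonempty and that $T(p_i)<\infty$. Then $T(e^{a'}(\alpha_i,\infty))$ and $T(e^{a'}(-\infty,\alpha_i))$ are finite, and hence so is $L=T(\one)$. For all but finitely many $t\in(0,L)$,
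$$\lambda_{-a'}(L-t)=-\lambda_{a'}(t),\qquad\lambda_{b'}(L-t)=-\lambda_{-b'}(t).$$
Up to a finite set, $I$ and $L-J$ are therefore the parts of $\{\lambda_{a'}=\alpha_i\}$ on which $\lambda_{a'}+\lambda_{-b'}$ is positive and negative, respectively. This gives $|I|+|J|\le T(p_i)$.

Next, the choice of $\varphi$ gives
\begin{align*}
e^a(s+c+2\eta,\infty)&\le e^{a'}(s+\eta+c,\infty)+e^{|a|}(K,\infty),\\
e^b(-\infty,s)&\le e^{b'}(-\infty,s+\eta)+e^{|b|}(K,\infty),
\end{align*}
and the same with $a$ and $b$ interchanged. By \eqref{dist},
$$d(c+2\eta;D_{a,b})\le d(c;D_{a',b'})+4\eta .$$
The contractions from Lemma \ref{realize} thus satisfy
$$\liminf_nd(c;\delta(x_n))\ge d(c+4\eta;D_{a,b})-6\eta,\qquad c\ge0 .$$
Given finitely many pairs with $c_i<D_{a,b}(t_i)$, we have $d(c_i;D_{a,b})>t_i$. By right-continuity, for small $\eta$ the right-hand side at $c=c_i$ exceeds $t_i$ for every $i$. It remains to take $n$ large.
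\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{upper} gives the sufficiency of $D_{a,b}\in E$ and the upper bound. Lemmas \ref{glue} and \ref{attain} give the necessity and the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{general}]
An operator $h$ lies in $E(\cM,\tau)$ if and only if $\re h$ and $\im h$ do, and
$$\max\{\norm{\re h}_E,\norm{\im h}_E\}\le\norm h_E\le\norm{\re h}_E+\norm{\im h}_E.$$
Apply this to $h=a-ubu^*$, and use \eqref{RD} and Theorem \ref{main}.
\end{proof}

\begin{remark}\label{center}
The center matters even for properly infinite algebras. Let $\cM=B(\ell_2)\oplus B(\ell_2)$, let $p$ be a projection of rank one, and let $a=p\oplus0$. For $b=(-p)\oplus0$ we get $D_{a,b}=2\chi_{(0,1)}$, while for $b=0\oplus(-p)$ we get $D_{a,b}=\chi_{(0,2)}$. The right-hand side of \eqref{old} is the same in the two cases.
\end{remark}

\section{Proof of Theorem \ref{normal}}

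For finite point sets, the next lemma follows from a theorem of Huemer, P\'erez-Lantero, Seara and Silveira \cite{HPSS}; see also \cite{PS}. We prove it for measures, using Minty's correspondence between monotone sets and contractions \cite{Minty}.

\begin{lemma}\label{star}
Let $\xi,\zeta$ be compactly supported positive measures on $\mathbb C$ with the same finite nonzero mass. There are a positive measure $\pi$ on $\mathbb C^2$ with marginals $\xi,\zeta$ and a point $o\in\mathbb C$ such that
$$\int|z-o|\,d\xi+\int|w-o|\,d\zeta\le\sqrt2\int|z-w|\,d\pi .$$
\end{lemma}

\begin{proof}
By weak compactness, some $\pi$ with these marginals maximizes $\int|z-w|^2d\pi$. Any two points $(z,w),(z',w')$ of its support satisfy $\re\big((z-z')\overline{(w-w')}\big)\le0$. Otherwise, exchanging the second coordinates of equal small masses near these points would increase the integral. Equivalently,
$$|(z+w)-(z'+w')|\le|(z-w)-(z'-w')| .$$
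So $z-w\mapsto z+w$, for $(z,w)$ in the support, is a well-defined $1$-Lipschitz map on a subset of $\mathbb C$. By Kirszbraun's theorem it extends to a $1$-Lipschitz map $\mathbb C\to\mathbb C$. Let $2o$ be the value of the extension at $0$. On the support of $\pi$ we have $|z+w-2o|\le|z-w|$, and hence
\begin{align*}
(|z-o|+|w-o|)^2&\le2|z-o|^2+2|w-o|^2\\
&=|z+w-2o|^2+|z-w|^2\le2|z-w|^2 .
\end{align*}
Take square roots and integrate.
\end{proof}

\begin{proposition}\label{sqrt}
Let $\cM$ be any semifinite von Neumann algebra. If $a,b\in E(\cM,\tau)$ are normal, then $\norm{a-b}_E\le\sqrt2\,\Delta_E(a,b)$.
\end{proposition}

\begin{proof}
Tensoring with $L_\infty(0,1)$ changes neither side, so we assume that $\cM$ is atomless. Let $h=a-b\ne0$ have polar decomposition $v|h|$. Fix $0<\theta<1$ and put
$$t_j=\theta^{-j},\quad m_j=t_{j+1}-t_j,\quad c_j=\theta\mu(t_{j+1};h),\quad\varepsilon=(1-\theta)/4 .$$
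Throughout, $j$ runs over the integers with $c_j>0$.

{\bf Step 1.} There are increasing projections $P_j\le e^{|h|}(c_j,\infty)$ with $\tau(P_j)=t_{j+1}$. To see this, choose for each $i$ a subprojection of $e^{|h|}(c_i,\infty)$ of trace $t_{i+1}$, and let $P_j'$ be the join of those with $i\le j$. Then $P'_j\le e^{|h|}(c_j,\infty)$ and $t_{j+1}\le\tau(P_j')<\infty$. As $\cM$ is atomless, a maximal chain of projections containing all $P_j'$ has a member $P_j\le P_j'$ of trace $t_{j+1}$.

The projection
$$g_j=e^{|a|}(\mu(\varepsilon m_j;a),\infty)\vee e^{|b|}(\mu(\varepsilon m_j;b),\infty)$$
has trace at most $2\varepsilon m_j$. We can thus choose a projection $e_j\le P_j-P_{j-1}$ of trace $\theta m_j$ which is orthogonal to $g_j$ and to $r(g_jv)$. The $e_j$ are mutually orthogonal. So are the projections $e_j'=ve_jv^*$, and $e'_jg_j=0$. Define
$$\xi_j(A)=\tfrac12\tau((e_j+e_j')e^a(A)),\qquad\zeta_j(A)=\tfrac12\tau((e_j+e_j')e^b(A)).$$
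These measures have mass $\theta m_j$. They are supported in the closed discs about $0$ of radii $\mu(\varepsilon m_j;a)$ and $\mu(\varepsilon m_j;b)$. Let $\pi_j,o_j$ be given by Lemma \ref{star}. Since $\sum_j(e_j+e_j')\le2\cdot\one$, the measure $\pi=\sum_j\pi_j$ belongs to $\Pi(a,b)$.

{\bf Step 2.} Let $y=e_jv^*$, so that $yy^*=e_j$ and $y^*y=e_j'$. The operators $ya$ and $yb$ are bounded and have finite rank. For every projection $p$, the Cauchy--Schwarz inequality gives
$$|\tau(yp)|=|\tau(pe_j\cdot yp)|\le\tau(pe_j)^{1/2}\tau(pe_j')^{1/2}\le\tfrac12\tau((e_j+e_j')p).$$
Hence the variations of the complex measures $\tau(ye^a(\cdot))$ and $\tau(ye^b(\cdot))$ are dominated by $\xi_j$ and $\zeta_j$. Therefore
\begin{equation}\label{slice}
\begin{split}
c_j\theta m_j\le\tau(e_j|h|)&=\tau(y(a-o_j))-\tau(y(b-o_j))\\
&\le\int|z-o_j|\,d\xi_j+\int|w-o_j|\,d\zeta_j\le\sqrt2\int|z-w|\,d\pi_j .
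\end{split}
\end{equation}

{\bf Step 3.} The interval $I_j=[t_{j-1},t_j)$ has length $\theta m_j$. Let $\rho$ be the function which, on each $I_j$, is non-increasing and equimeasurable with $|z-w|$ under $\pi_j$, and which vanishes elsewhere. Then $\mu(\rho)=f_\pi$. By \eqref{slice}, the mean of $\rho$ on $I_j$ is at least $c_j/\sqrt2$. For $t\in I_j$ we have $m_j\ge(1-\theta)t$, so
$$\sup_{I_j}\rho\le H(t):=\mu(\varepsilon(1-\theta)t;a)+\mu(\varepsilon(1-\theta)t;b).$$
Note that $H\in E$.

For $0\le i<N$, let $\rho_i$ be obtained from $\rho$ by rotating each $I_j$ cyclically through $i|I_j|/N$. Then $\mu(\rho_i)=f_\pi$. For $t\in I_j$, the number $\frac1N\sum_i\rho_i(t)$ is a Riemann sum for the mean of the monotone function $\rho|_{I_j}$, so it differs from this mean by at most $H(t)/N$. Hence
$$\theta\,\sigma_{\theta^2}\mu(h)\le\sum_jc_j\chi_{I_j}\le\frac{\sqrt2}N\Big(\sum_{i=0}^{N-1}\rho_i+H\Big).$$
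By \eqref{dil}, $\theta^3\norm h_E\le\sqrt2\,(\Delta_E(a,b)+\norm H_E/N)$. Let $N\to\infty$ and then $\theta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Since $\Pi(a,ubu^*)=\Pi(a,b)$, both upper bounds follow from Proposition \ref{sqrt} and \eqref{RD}.

For the lower bounds we may take $\Omega$ to be a point and $T=\tau$. Let $\pi\in\Pi(a,b)$, with values in $\mathbb Z_+\cup\{\infty\}$ if $\cM=B(\cH)$. Lemma \ref{realize} applies to $m_{ij}=\pi(\varphi^{-1}(\alpha_i)\times\varphi^{-1}(\beta_j))$. The set where $|z|>K$ or $|w|>K$ has $\pi$-measure at most $2\eta$, so
$$\liminf_nd(c;\delta_{a,b}(x_n))\ge d(c+4\eta;f_\pi)-4\eta,\qquad c\ge0 .$$
As at the end of the proof of Lemma \ref{attain}, $f_\pi$ is attainable. Lemma \ref{glue} gives $\norm{f_\pi}_E\le\norm{\delta_{a,b}}_{\cM\to E(\cM,\tau)}$.

Now let $a,b\in B(\cH)$ be compact, and let $\norm\cdot_E$ be a supremum of norms \eqref{Phik}. Fix one of these norms $\norm\cdot_{\Phi,k}$ and a number $r>\Delta_E^{\mathbb Z}(a,b)$. Every integer-valued $\pi'\in\Pi(a,b)$ of mass at most $k$ satisfies
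\begin{equation}\label{modular}
\int\Phi(|z-w|/r)\,d\pi'\le1 .
\end{equation}
The measures in $\Pi(a,b)$ of mass at most $k$ supported on a fixed finite set are the flows in a bipartite network with integer capacities. They form a polytope with integer vertices, so all of them satisfy \eqref{modular}. An arbitrary $\pi\in\Pi(a,b)$ is concentrated on the countable set of pairs of eigenvalues. Hence $\int_0^k\Phi(f_\pi/r)$ is the supremum of the left-hand side of \eqref{modular} over finitely supported $\pi'\le\pi$ of mass at most $k$. Thus $\norm{f_\pi}_{\Phi,k}\le r$, which proves $\Delta_E(a,b)=\Delta_E^{\mathbb Z}(a,b)$.

Finally, the lower bounds are equalities when $b=0$. For the upper bounds, take nonzero $2\times2$ matrix units $e_{ij}\in\cM$ with $\tau(e_{11})<\infty$, and let
$$a=e_{12}+e_{21},\qquad b=e_{21}-e_{12}.$$
Their spectra lie in $\{0,\pm1\}$ and $\{0,\pm i\}$, so $f_\pi\le\sqrt2$ for every $\pi\in\Pi(a,b)$. On the other hand, $\delta_{a,b}(\one)=2e_{12}$. The constant $\sqrt2$ is therefore attained for $E=L_\infty$ and, in $B(\cH)$, also for the norm \eqref{Phik} with $k=1$ and $\Phi(t)=t$.
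\end{proof}

\begin{remark}\label{nofunction}
Let $\cM=B(\cH)$ with $\dim\cH\ge2$, let $p$ be a projection of rank one, and let $a=p$, $b=ip$. Suppose that a non-increasing $D\ge0$ satisfies $\norm{\delta_{a,b}}_{\cM\to E(\cM,\tau)}=\norm D_E$ for all $E$. We use \eqref{RD} with $q=upu^*$. Since $\norm{p-iq}_2^2=2$ for every such $q$, we have $\int_0^\infty D^2=2$. Taking $q=p$ and the norm $\int_0^1\mu(\cdot)$ gives $\int_0^1D\ge\sqrt2$. Together these force $D=\sqrt2\chi_{(0,1)}$. But taking $q\perp p$ gives $\int_0^\infty D\ge2$, a contradiction.
\end{remark}

\begin{remark}
We do not obtain the exact norm for general non-self-adjoint operators. We also leave open whether $\Delta_E$ may be replaced by $\Delta_E^{\mathbb Z}$ in the upper bound of Theorem \ref{normal}(2) for every symmetric norm, for instance for Lorentz norms.
\end{remark}

\end{document}
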